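\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=27mm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\widetilde{\Sp}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\overline{\omega_\psi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dn}{^{\downarrow}}
\newcommand{\lU}{\mathsf{U}}
\newcommand{\lD}{\mathsf{D}}
\newcommand{\lS}{\mathsf{S}}
\newcommand{\ld}{\mathsf{d}}
\newcommand{\lE}{\mathsf{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

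\title[Fourier--Jacobi models and non-generic $L$-parameters]
{The local Gan--Gross--Prasad conjecture for the symplectic-metaplectic case and non-generic $L$-parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the local Gan--Gross--Prasad branching law for $p$-adic symplectic and metaplectic groups to all pairs of $L$-parameters, generic or not, which satisfy a bracket-matching condition. The condition is also necessary if one parameter is tempered and at least one is of good parity. In particular, we determine the Fourier--Jacobi multiplicity of every irreducible representation against every discrete series.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$, and let $\psi$ be a non-trivial additive character of $F$. Let $\pi$ and $\sigma$ be irreducible representations, one of $\Sp(W_{2n})$ and the other a genuine one of $\Mp(W_{2n})$, in either order. Their Fourier--Jacobi multiplicity is
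\[
m(\pi,\sigma)=\dim_\C\Hom_{\Mp(W_{2n})}(\pi\otimes\sigma\otimes\om,\C),
\]
where the Weil representation $\omega_\psi$ is normalized as in \cite{At1}. The definition for groups of different ranks is recalled in \S\ref{FJ}, and our results hold for arbitrary ranks.

Given $L$-parameters $\phi$ and $\phi'$ of the two groups, Gan, Gross and Prasad \cite{GGP1} used root numbers to single out one element of $\Pi_\phi\times\Pi_{\phi'}$. We call it the \emph{GGP pair}. For generic $\phi$ and $\phi'$, they conjectured:
\begin{itemize}
\item[(FJ)] $m(\pi,\sigma)$ is $1$ for the GGP pair, and $0$ for every other pair in $\Pi_\phi\times\Pi_{\phi'}$.
\end{itemize}
Atobe \cite[Theorem 1.3]{At1} proved (FJ) for tempered parameters, and for generic parameters under further hypotheses, including the regularity of a twisted standard $L$-function at $s=1$. The multiplicity formula for standard modules of Chen--Jiang--Liu--Zhang \cite[Proposition 5.1]{CJLZ}, modeled on \cite{MW}, gives (FJ) for all generic parameters.

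For non-generic parameters, (FJ) can fail, because the functional on the standard modules need not descend to the Langlands quotients. Atobe \cite[Theorem 3.11]{At1} decided when it descends if the symplectic group is trivial. For parameters of Arthur type, a criterion called relevance was proposed in \cite{GGP2}; see \cite{Ha} for some global Fourier--Jacobi cases. For Bessel models, Chen--Chong--Wang \cite{CCW} showed that relevance is sufficient but not necessary. For general linear groups, Chan \cite{Chan} has treated all irreducible representations.

In this paper, we give a criterion which requires neither genericity nor Arthur type. Let $\nu=|\cdot|_F$, and let $S_k$ be the $k$-dimensional irreducible representation of $\mathrm{SL}_2(\C)$. For an irreducible bounded representation $\rho$ of $W_F$, the \emph{segment} $[a,b]_\rho$ is $\rho\nu^{(a+b)/2}\otimes S_{b-a+1}$. It is \emph{positive} if its center $(a+b)/2$ is positive. Write
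\begin{equation}\label{dec}
\phi=\phi_0\oplus\bigoplus_i(\Delta_i\oplus\Delta_i^\vee)
\end{equation}
with $\phi_0$ tempered and the $\Delta_i$ positive segments, and define $\phi'_0$ in the same way. We call $\rho\nu^x$ \emph{good} for $\phi$ if $2x\in\Z$ and $\rho\otimes S_{2|x|+1}$ is self-dual with the same sign as $\phi$. A segment $[a,b]_\rho$ is good if $\rho\nu^b$ is. The parameter $\phi$ is of \emph{good parity} if all its irreducible summands are good.

For each self-dual $\rho$, we put letters on the real line, with multiplicities:
\begin{itemize}
\item for each good $\Delta_i=[a,b]_\rho$, a letter $\lU$ at $b$, together with a letter $\lD$ at $-a$ if $a\le1/2$, or a letter $\lS$ at $a-1$ if $a\ge1$;
\item for each summand $[-x,x]_\rho$ of $\phi_0$ which is good for $\phi$, a letter $\ld$ at $x$;
\item for each summand $[-x,x]_\rho$ of $\phi'_0$ which is good for $\phi'$, a letter $\lE$ at $x$.
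\end{itemize}
The word $w_\rho(\phi,\phi')$ lists these letters from left to right in \emph{decreasing} order of position. Letters at the same position come in the order $\lD,\ld,\lU,\lS$.

The \emph{height} of an initial factor of a word is $\#\lU-\#\lD-\#\lS$. The \emph{level} of a $\lU$ is the height just after it, and the level of any other letter is the height just before it. A letter is \emph{opening} (resp.\ \emph{closing}) if it is a $\lU$ (resp.\ a $\lD$) or a $\ld$ of positive level. We \emph{couple} each $\lS$ with the nearest $\lU$ on its left which is not coupled with an earlier $\lS$. For an initial factor $p$, let $\bar p$ be obtained by deleting each $\lS$ of $p$ and the $\lU$ coupled with it.

Let $Y$ be a closing letter of level $k$, and let $p$ be the initial factor before $Y$. The \emph{partner} of $Y$ is the last $\lU$ or $\ld$ of $\bar p$ which has level $k$ in $\bar p$. The \emph{span} of $Y$ is the part of the word strictly between the partner and $Y$. A word is \emph{admissible} if
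\[
\#\lE>\#\lD+\#\ld\quad\text{in every span.}
\]
For a word without $\lS$, read $\lU$ as ``('', $\lD$ as ``)'', and a $\ld$ inside a bracket as ``)(''. Admissibility then says that every pair of brackets can be given its own $\lE$ inside it.

\begin{defn}
We say that $\phi'$ \emph{covers} $\phi$ if the following hold.
\begin{itemize}
\item[(C1)] No two of the $\Delta_i$ are linked in the sense of \cite{Z}.
\item[(C2)] If $\Delta_i$ is not good, it is linked neither with a summand of $\phi_0$ nor with $\Delta_j^\vee$ for $j\ne i$.
\item[(C3)] Every word $w_\rho(\phi,\phi')$ is admissible.
\end{itemize}
\end{defn}

We use the following inputs:
\begin{itemize}
\item[(LLC)] the local Langlands correspondence \cite{A,GS}, with the standard properties listed in \S\ref{prop};
\item[(T)] the tempered case of (FJ) in equal rank, \cite[Theorem 1.3 (1)]{At1}.
\end{itemize}

\begin{thm}\label{main}
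Assume $(LLC)$ and $(T)$. Let $\phi$ and $\phi'$ be $L$-parameters, one of a symplectic group and the other of a metaplectic group, in either order.
\begin{enumerate}
\item If $\phi$ and $\phi'$ cover each other, then $(FJ)$ holds for $\phi\times\phi'$.
\item Suppose that $\phi'$ is tempered, and that $\phi$ or $\phi'$ is of good parity. If $\phi'$ does not cover $\phi$, then $m(\pi,\sigma)=0$ for all $(\pi,\sigma)\in\Pi_\phi\times\Pi_{\phi'}$.
\end{enumerate}
\end{thm}

A generic parameter is covered by every parameter (see \S\ref{prop}). Hence (1) contains the generic case, and (1) and (2) together are an exact criterion in the setting of (2). Since discrete parameters are tempered and of good parity, we obtain:

\begin{cor}
Let $\pi\in\Pi_\phi$ be any irreducible representation and $\sigma\in\Pi_{\phi'}$ any discrete series. Then $m(\pi,\sigma)\ne0$ if and only if $\phi'$ covers $\phi$ and $(\pi,\sigma)$ is the GGP pair.
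\end{cor}

\begin{example}
Let $\phi'$ be a tempered parameter of a metaplectic group, containing $S_4$ and $S_2$ with multiplicities $i$ and $j$.
\begin{enumerate}
\item For $\phi=\nu\oplus\one\oplus\nu^{-1}$, the word $w_{\one}$ ends with $\lU\lE^j\ld\lS$. So (FJ) holds if and only if $j\ge1$. For $\phi'=S_2$, the GGP pair consists of the trivial and the odd Weil representation. The corresponding $A$-parameters are not relevant, as in the counterexample of \cite{CCW}.
\item For $\phi=S_3\oplus(\nu S_3\oplus\nu^{-1}S_3)^{\oplus k}$ with $k\ge1$, the word ends with $\lU^k\lE^i\ld\lE^j\lD^k$. So (FJ) holds if and only if $i\ge1$, $j\ge1$ and $i+j\ge k+1$.
\end{enumerate}
\end{example}

We do not obtain an exact criterion for two arbitrary parameters. The condition in (1) is not necessary in general: the trivial representation of $\Sp(W_4)$ pairs with the even Weil representation, although (C1) fails.

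The proof runs as follows. Mackey theory reduces us to the case where both parameters are of good parity and $\phi'$ is tempered. We then show that the letters can be moved far apart without changing the multiplicity. This is in the spirit of M\oe glin's use of dominating parameters. If a span has too few letters $\lE$, a functional would force $\pi$ to have a larger Jacquet module than it does. Conversely, five rewriting rules lead from any admissible word to a word of height at most one, and the existence of a functional propagates back along each rule. In height at most one, root numbers exclude all constituents of the standard module except the Langlands quotient. A comparison of distinguished characters is also used to exclude constituents in \cite{CCW}.

\subsection*{Notations}
We write $G_n$ for $\Sp(W_{2n})$ or $\Mp(W_{2n})$. The symbols $\Pi,\Sigma$ denote smooth representations of finite length, genuine in the metaplectic case. We identify segments with essentially square-integrable representations of general linear groups, and we drop $\rho$ from the notation when it is fixed. Normalized parabolic induction is written with $\times$ and $\rtimes$, and $\theta^k=\theta\times\dots\times\theta$. For $\Mp$, the inducing data are twisted by the genuine character $\chi_\psi$ such that the Siegel Levi subgroup acts by $\chi_\psi\nu^{1/2}$ on the evaluation at $0$ in $\omega_\psi$. For a representation $\theta$ of $\GL_k(F)$ with a single cuspidal support, $n_x(\theta)$ is the multiplicity of $\rho\nu^x$ in that support, and $E(\theta)$ is the real exponent of the central character.

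\section{Preliminaries}

\subsection{Jacquet modules}
A \emph{$\GL$-part} of $\Pi$ is an irreducible representation $\theta$ of some $\GL_k(F)$, $k\ge0$, such that some $\theta\boxtimes\pi'$ occurs in a Jacquet module of $\Pi$. We use the following standard facts. See \cite{Z} for general linear groups, and \cite{BJ,HM} for the extension of the usual tools to $\Mp$.
\begin{itemize}
\item[(J1)] If $\pi$ is irreducible with a $\GL$-part $\theta$, then $\pi$ is a quotient of some $\theta_1^\vee\rtimes\pi_1$, where $\theta_1$ is a $\GL$-part with the same support as $\theta$ (second adjointness).
\item[(J2)] The $\GL$-parts of $[a,b]\rtimes\Pi$ are the constituents of the $[a,i]^\vee\times[j,b]\times\theta$, where $a-1\le i<j\le b+1$ and $\theta$ is a $\GL$-part of $\Pi$ (the geometric lemma).
\item[(J3)] Consider a product of segments in which no segment precedes an earlier one. The irreducible representation with these Langlands segments is a subrepresentation, and the generic constituent is a quotient. Hence, by Casselman's criterion, all segments of a $\GL$-part of a tempered representation have center $\ge0$.
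\end{itemize}
Let $r_x(\Pi)$ be the largest $k$ such that $(\rho\nu^x)^k$ is a $\GL$-part of $\Pi$. Let $\rho$ be self-dual and $x\ne0$. If $r_x(\Pi')=0$, the geometric lemma shows that the component with support $(\rho\nu^x)^k$ of the Jacquet module of $(\rho\nu^{-x})^k\rtimes\Pi'$ is $(\rho\nu^x)^k\boxtimes\Pi'$. With (J1), this gives:
\begin{itemize}
\item[(J4)] If $\pi$ is irreducible and $k=r_x(\pi)$, the same component for $\pi$ is $(\rho\nu^x)^k\boxtimes D_x\pi$, with $D_x\pi$ irreducible. The representation $\pi$ is a quotient of $(\rho\nu^{-x})^k\rtimes D_x\pi$, and is its only constituent with $r_x=k$. In particular, $\rho\nu^{\pm x}\rtimes\pi$ has at most one constituent with $r_x>k$.
\end{itemize}

Let $\pi_0$ be irreducible and tempered, and let $\tau$ be an irreducible representation all of whose segments are positive. We denote by $L(\tau;\pi_0)$ the unique irreducible quotient of $\tau\rtimes\pi_0$. It is also the unique irreducible subrepresentation of $\tau^\vee\rtimes\pi_0$. Every irreducible $\pi$ has this form, and we write $I(\pi)$ for its standard module. If $\tau$ is generic, then $I(\pi)=\tau\rtimes\pi_0$.

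\begin{lem}\label{pos}
\begin{enumerate}
\item Let $T$ be a product of positive segments, on $\GL_k(F)$. A $\GL$-part $\theta$ of $T\rtimes\pi_0$ has $E(\theta)\ge-E(T)$. If equality holds, then $\theta$ has degree at least $k$. The terms of degree $k$ with equality add up to $T^\vee\boxtimes\pi_0$.
\item Let $\delta,\tau',\tau$ be irreducible with positive segments. If $\tau$ is a constituent (resp.\ quotient) of $\delta\times\tau'$, then $L(\tau;\pi_0)$ is a constituent (resp.\ quotient) of $\delta\rtimes L(\tau';\pi_0)$.
\item For self-dual $\rho$ and $0<y\in\frac12\Z$, let $h_y(\Pi)$ be the maximum of $n_{-y}(\theta)-n_y(\theta)$ over the $\GL$-parts of $\Pi$. For $\pi=L(\tau;\pi_0)$, we have $h_y(\pi)=h_y(I(\pi))=n_y(\tau)-n_{-y}(\tau)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For a positive segment, $E([a,i]^\vee\times[j,b])=-E([a,b])+E([i+1,b])+E([j,b])$. The last two terms are $\ge0$, and both vanish only for $i=b$. Now apply (J2) and (J3).

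(2) By (1), all terms with the support of $\tau^\vee$ in the Jacquet module of $\delta\times\tau'\rtimes\pi_0$ survive in the quotient $\delta\rtimes L(\tau';\pi_0)$. So the kernel does not contain $L(\tau;\pi_0)$.

(3) A segment with center $\ge0$ which contains $-y$ also contains $y$. So $h_y(\pi_0)=0$ by (J3). In (J2), a positive segment contributes at most $1$ if it contains $y$ but not $-y$, and at most $0$ otherwise. The resulting bound is attained by the $\GL$-part $\tau^\vee$ of $\pi$.
\end{proof}

\subsection{Fourier--Jacobi functionals}\label{FJ}
Let $\Pi$ be a representation of $G_n$, and put $\JJ_0(\Pi)=\Pi\otimes\om$. For $k\ge1$, let $N_k\subset G_{n+k}$ be the unipotent radical of the parabolic subgroup with Levi factor $\GL_1^k\times G_n$. It acts on $\om$ through its Heisenberg quotient, and we twist this action by a generic character of $N_k\cap\GL_k$. Let $\JJ_k(\Pi)$ be the compact induction of $\Pi\otimes\om$ from $\Mp(W_{2n})\ltimes N_k$ to $\Mp(W_{2n+2k})$. If $\Sigma$ is a representation of the group of the other kind and of rank $n+k$, we put
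\[
\FF(\Pi,\Sigma)=\FF(\Sigma,\Pi)=\Hom(\JJ_k(\Pi)\otimes\Sigma,\C),\qquad m(\Pi,\Sigma)=\dim\FF(\Pi,\Sigma)
\]
(cf.\ \cite[\S\S12, 16]{GGP1}). The functor $\FF$ is contravariant and left exact in each variable.

Let $\theta$ be an irreducible representation of $\GL_k(F)$, with Bernstein--Zelevinsky derivatives $\theta^{(i)}$ \cite{BZ}. We call $\theta$ \emph{free} for $\Sigma$ if, for $0\le i<k$, no constituent of $(\nu^{1/2}\theta^{(i)})^\vee$ has the support of a $\GL$-part of $\Sigma$. The nonzero derivatives of $[a,b]$ are the $[j,b]$ with $j\ge a$. Hence, \emph{if all segments of $\theta$ have center $\ge0$, then $\theta$ is free for every tempered representation.}

The next proposition is the usual Mackey theory of \cite[\S16]{GGP1} and \cite{MW,CJLZ}, in the form we need.

\begin{prop}\label{mackey}
Let $\theta$ be irreducible, and let $\Pi$ and $\Sigma$ have arbitrary ranks.
\begin{enumerate}
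\item If $\theta$ is free for $\Sigma$, then $m(\theta\rtimes\Pi,\Sigma)$ equals $m(\Pi,\Sigma)$ for generic $\theta$, and $0$ for non-generic $\theta$.
\item If $\theta$ is cuspidal, then $m(\theta\rtimes\Pi,\Sigma)\le m(\Pi,\Sigma)+\sum m(\Pi,\sigma')$. The sum is over the irreducible terms $\nu^{-1/2}\theta^\vee\boxtimes\sigma'$ of the Jacquet module of $\Sigma$.
\item If $\theta$ is generic and $m(\Pi,\Sigma)\ne0$, then $m(\theta\rtimes\Pi,\Sigma)\ne0$.
\end{enumerate}
\end{prop}
\begin{proof}
First let $\theta\rtimes\Pi$ and $\Sigma$ have the same rank. The mixed model of $\om$ consists of Schwartz functions on $F^k$. Evaluation at $0$ is a quotient on which $\GL_k$ acts by $\chi_\psi^{-1}\nu^{1/2}$, and its kernel is compactly induced from the mirabolic subgroup. Using the Bernstein--Zelevinsky filtration of $\theta$, we get a filtration of $(\theta\rtimes\Pi)\otimes\om$ with pieces
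\[
\nu^{1/2}\theta^{(i)}\rtimes\JJ_i(\Pi),\qquad0\le i\le k.
\]
The piece $i=k$ is at the bottom, and genuine pieces are formed with $\chi_\psi^{-1}$. By Shapiro's lemma, the homology of the $i$-th piece tensored with $\Sigma$ is the homology of the Levi subgroup in $\nu^{1/2}\theta^{(i)}\boxtimes\JJ_i(\Pi)$ tensored with the Jacquet module of $\Sigma$. It vanishes in all degrees if the cuspidal supports do not match. This gives (1) and (2).

For (3), twist $\theta$ by $z^{\mathrm{val}\circ\det}$ over $R=\C[z^{\pm1}]$. The bottom piece is $\JJ_k(\Pi)\otimes R$. For $i<k$, the center of $\GL_{k-i}$ acts trivially on homology, so this homology is killed by a nonzero element of $R$. Thus a nonzero multiple of the given functional extends to an invariant $R$-linear form with values in $R$. Divide it by the largest possible power of $z-1$, and put $z=1$.

For general ranks, call a unitary character $\chi$ of $F^\times$ auxiliary if $\chi^2$ is ramified and no unramified twist of $\chi^{\pm1}$ occurs in the cuspidal supports under consideration. Such a $\chi$ commutes with $\theta$. So it suffices to prove $m(\chi\rtimes\Pi,\Sigma)=m(\Pi,\Sigma)$, since we can then equalize ranks. If $\Pi$ has smaller rank than $\Sigma$, this follows from (1) in equal rank, applied to products of auxiliary characters. Otherwise, that case lets us enlarge $\Sigma$ to the rank $n$ of $\Pi$. Then
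\[
\FF(\chi\rtimes\Pi,\Sigma)=\Hom_J((\chi\rtimes\Pi)\otimes\Sigma\otimes\om,\C),
\]
where $J$ is the Jacobi group fixing a vector $w_1\in W_{2n+2}$. Filter $\chi\rtimes\Pi$ by the $J$-orbits of lines. The open orbit has stabilizer $G_n$ and contributes $\FF(\Pi,\Sigma)$. The fixed line $Fw_1$ gives no homology, because the center of the Heisenberg group acts by a non-trivial character. The last orbit is that of a line $Fw\subset W_{2n}$. Take coinvariants under $Fw$ inside the Heisenberg group, and then under the unipotent radical of the stabilizer of $Fw$ in $G_n$. This replaces $\Sigma$ by its Jacquet module. The maximal compact subgroup of $\GL(Fw)$ then has no invariants, as $\chi$ is auxiliary. So this orbit gives no homology either.
\end{proof}

\begin{cor}[{cf.\ \cite[Proposition 5.1]{CJLZ}}]\label{std}
If $\pi$ and $\sigma$ have tempered parts $\pi_0$ and $\sigma_0$, then $m(I(\pi),I(\sigma))=m(\pi_0,\sigma_0)$.
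\end{cor}
\begin{proof}
Take a segment of largest center $s$ among those of both modules, say one of $I(\pi)$. By (J2), the $\GL$-parts of $I(\sigma)$ have average exponent $\ge-s$. So this segment is free for $I(\sigma)$. Remove it by Proposition \ref{mackey} (1), and repeat.
\end{proof}

\section{Local Langlands correspondence}

\subsection{Properties}\label{prop}
We normalize the correspondence by $\psi$ and the Whittaker datum $\mathfrak w'_1$ of \cite{At1}. If $\eta$ is the character attached to a representation, we write $\eta(x)$ for its value on the summand $[-x,x]_\rho$. For symplectic groups, we extend $\eta$ to the full component group in either way; nothing below depends on this choice. We write $m_x$ for the multiplicity of $[-x,x]_\rho$ in $\phi_0$. The properties included in (LLC) are these.
\begin{itemize}
\item[(L1)] For $\phi$ as in \eqref{dec}, the packet $\Pi_\phi$ consists of the $L(\tau;\pi_0)$ with $\pi_0\in\Pi_{\phi_0}$, where $\tau$ has the segments $\Delta_i$. If $\phi_0=\delta\oplus\phi_{00}\oplus\delta^\vee$, then $\Pi_{\phi_0}$ consists of the summands of the $\delta\rtimes\pi_{00}$ with $\pi_{00}\in\Pi_{\phi_{00}}$. This induction is irreducible if $\delta$ has no good summand. Both constructions are compatible with the characters $\eta$.
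\item[(L2)] Let $\lambda_\phi$ be the sum of the cuspidal supports of the summands of $\phi$. For $\pi\in\Pi_\phi$, every constituent of $\theta\rtimes\pi$ has a parameter with support $\lambda_\phi+\mathrm{supp}\,\theta+\mathrm{supp}\,\theta^\vee$.
\item[(L3)] If $\phi$ is generic, its standard modules are irreducible (\cite{MW}, \cite[Theorem 3.13]{At1}).
\item[(L4)] Let $\pi_0$ be tempered of good parity. Then $r_y(\pi_0)\le m_y$ for $y\ge0$. Suppose that $m_y>0$. For $y\ge1$, equality holds if and only if $m_{y-1}=0$ or $\eta(y)=\eta(y-1)$. For $y=1/2$, equality holds if and only if $\eta(1/2)=1$, except that this sign is $-1$ when the group is metaplectic and $\rho=\one$. In these cases of equality, $D_y\pi_0$ is the tempered representation obtained by replacing each $[-y,y]$ with $[1-y,y-1]$ and keeping the signs.
\item[(L5)] For a representation of $\Mp(W_{2n})$ with parameter $(\phi,\eta)$, the product of $\ep(\phi)$ and the value of $\eta$ at $-1\in\Sp_{2n}(\C)$ is determined by the central character \cite[Theorem 1.4]{GS}.
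\end{itemize}
Properties (L2) and (L4) belong to M\oe glin's description of tempered packets. See \cite{M,X,At2}, and \cite{C} for metaplectic groups.

Recall that $\phi$ is generic if and only if its adjoint $L$-function is regular at $s=1$ (see \cite[\S3]{At1}). The factor $L(s,\Delta'\otimes\Delta^\vee)$ has a pole there exactly when $\Delta'$ precedes $\Delta$. The symmetric or exterior square factor of $\Delta_i^\vee$ has one exactly when $\Delta_i=[a,b]$ is good and $a\le1/2$. So $\phi$ is generic if and only if (C1) and (C2) hold and its words have no closing letter.

\subsection{Distinguished characters}
Let $M$ be the symplectic and $N$ the orthogonal one among $\phi,\phi'$. The GGP pair is given by the characters
\[
a\mapsto\ep(M^a\otimes(N\oplus\one)),\qquad b\mapsto\ep(M\otimes N^b)\det(N^b)(-1)^{\dim(M)/2},
\]
where $M^a$ and $N^b$ are $(-1)$-eigenspaces and $\dim N^b$ is even. These values do not change when some $\theta\oplus\theta^\vee$ is added to the other parameter. Hence (T) extends to all ranks by adding auxiliary characters. By Corollary \ref{std},
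\begin{equation}\label{one}
m(I(\pi),I(\sigma))=1\ \text{for the GGP pair, and $0$ for all other pairs.}
\end{equation}
We call $(\phi,\phi')$ \emph{distinguished} if $m(\pi,\sigma)\ne0$ for some pair in $\Pi_\phi\times\Pi_{\phi'}$. By \eqref{one}, this is equivalent to (FJ).

\begin{lem}\label{sign}
Let $\phi,\phi'$ be of good parity with $\phi'$ tempered. Let $(\pi,\sigma)$ be their GGP pair, and let $\eta$ be the character of $\pi=L(\tau;\pi_0)$.
\begin{enumerate}
\item For letters $\ld$ at $x$ and $x'$, we have $\eta(x)\eta(x')=(-1)^j$, where $j$ is the number of letters $\lE$ between them. If $y>0$ and there is no $\lE$ at $y-\frac12$, then $r_y(\pi_0)=m_y$.
\item If $\pi''$ is a constituent of $I(\pi)$ with $m(\pi'',\sigma)\ne0$, and there is an $\lE$ at $y-\frac12$, then $h_y(\pi'')\equiv h_y(\pi)\bmod2$.
\end{enumerate}
\end{lem}
\begin{proof}
For a representation $\vartheta$ of $W_F$, we have $\ep(\vartheta\otimes S_k)=\ep(\vartheta)^k\det(-\mathrm{Frob}\,|\,\vartheta^{I_F})^{k-1}$. For $\vartheta=\rho\otimes\rho'$ with $\rho,\rho'$ self-dual, the determinant is $-1$ if $\rho\cong\rho'$, and $1$ otherwise. Let $\varphi$ be of good parity, with the sign opposite to that of $\rho\otimes S_a$. The Clebsch--Gordan rule gives
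\begin{equation}\label{root}
\ep(\rho\otimes S_a\otimes\varphi)=\ep(\rho\otimes\lambda_\varphi)^a\prod_{\rho\otimes S_b\subset\varphi}(-1)^{\min(a,b)},
\end{equation}
where the product is over tempered summands, with multiplicity.

(1) Take $\varphi=\phi'$ if $\phi'$ is symplectic, and $\varphi=\phi'\oplus\one$ otherwise. Then $\ep(\rho\otimes\lambda_\varphi)^2=\det(\rho\otimes\varphi)(-1)=1$. For $a'<a$ of the same parity, $\min(a,b)-\min(a',b)$ is odd exactly when $a'<b<a$. This gives the first claim. Taking $(a',a)=(0,2)$, we see that $\eta(1/2)$ is $-1$ raised to the multiplicity of $\rho$ in $\varphi$. The second claim now follows from (L4).

(2) Let $\phi''$ be the parameter of $\pi''$, and put $a=2y$. Both $(\pi,\sigma)$ and $(\pi'',\sigma)$ are GGP pairs. If $\rho\otimes S_a$ has even dimension, the character of $\sigma$ shows that \eqref{root} takes the same value for $\varphi=\phi$ and $\varphi=\phi''$. If it has odd dimension, then $\pi$ is genuine, and $\ep(\phi\otimes\phi')=\ep(\phi''\otimes\phi')$ by (L5). We reach the same conclusion by using the complement of $\rho\otimes S_a$ in $\phi'$.

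Now $\lambda_\phi=\lambda_{\phi''}$ by (L2). For odd $a$, \eqref{root} determines the parity of $\sum_{x\ge y}m_x$. For even $a$, it determines the parity of $\sum_{x<y}m_x$, while $\sum_xm_x$ has the parity of the multiplicity of $\rho$ in $\lambda_\phi$. So $\sum_{x\ge y}m_x$ has the same parity for $\phi$ and $\phi''$. Finally, $\rho\nu^y$ occurs $n_y(\tau)+n_{-y}(\tau)+\sum_{x\ge y}m_x$ times in $\lambda_\phi$. Apply Lemma \ref{pos} (3).
\end{proof}

\section{Reductions to parameters of good parity}

Note that $\rho\nu^x$ is good for $\phi$ if and only if $\rho\nu^{x+1/2}$ is good for $\phi'$. So by (L2), if $\phi'$ is of good parity and no segment of $\theta$ is good for $\phi$, then $\theta$ is free for every $\sigma\in\Pi_{\phi'}$.

\begin{lem}\label{first}
Let $\sigma\in\Pi_{\phi'}$ be tempered of good parity, and let $\pi=L(\tau;\pi_0)\in\Pi_\phi$ satisfy $m(\pi,\sigma)\ne0$.
\begin{enumerate}
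\item $\tau$ is generic, that is, $(C1)$ holds.
\item If $\tau$ is a quotient of $\delta\times\tau'$, where $\delta$ and $\tau'$ are irreducible with positive segments, then $m(L(\tau';\pi_0),\sigma)\ne0$. In particular, we may delete any of the $\Delta_i$.
\item $(C2)$ holds, and no two closing letters $\ld$ have the same position.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\tau$ and $\delta$ are free for $\sigma$, (1) and (2) follow from Proposition \ref{mackey} (1) and Lemma \ref{pos} (2).

(3) Suppose that $\phi_0=\delta\oplus\phi_{00}\oplus\delta^\vee$, with $\delta$ a segment linked with some $\Delta_i=\Delta$. This happens if two closing letters $\ld$ share a position, or if the first part of (C2) fails. By (2), we may assume $\tau=\Delta$. There is an exact sequence $0\to T\to\Delta\times\delta\to\theta\to0$. Here $\theta$ is irreducible and non-generic, and $T$ is the product of the union and the intersection, which are positive or empty. We have $E(T)=E(\Delta)$, and $T$ has larger degree than $\Delta$. By Lemma \ref{pos} (1), $\Delta^\vee$ is not a $\GL$-part of $T\rtimes\pi_{00}$. Hence the surjection $\Delta\times\delta\rtimes\pi_{00}\to\pi$ factors through $\theta\rtimes\pi_{00}$. As $\theta$ is free for $\sigma$, we get $m(\pi,\sigma)=0$, a contradiction.

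Next suppose that $\Delta_i$ is not good and is linked with $\Delta_j^\vee$, $j\ne i$. We may assume $\tau=\Delta_i\times\Delta_j$. By what we have just shown, $\Delta_j\oplus\phi_0\oplus\Delta_j^\vee$ is generic. So $\Delta_j\rtimes\pi_0\cong\Delta_j^\vee\rtimes\pi_0$ by (L3). Let $\theta$ be the non-generic quotient of $\Delta_i\times\Delta_j^\vee$. Then $\theta\rtimes\pi_0$ is a nonzero quotient of $I(\pi)$, so it maps onto $\pi$. Again $\theta$ is free, which is a contradiction.
\end{proof}

The rest of the paper is devoted to the following statement.

\begin{thm}\label{core}
Let $\phi$ and $\phi'$ be of good parity. Suppose that $\phi'$ is tempered and that $\phi$ satisfies $(C1)$. Then $(\phi,\phi')$ is distinguished if and only if $(C3)$ holds.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{core}]
First let $\phi'$ be tempered of good parity, and let $\phi$ satisfy (C1) and (C2). Write $\tau=\tau_1\times\tau_2$, where $\tau_1$ collects the good segments. Write $\pi_0=\delta\rtimes\pi_{00}$, where $\pi_{00}$ is of good parity and $\delta$ has no good segment. Put $\theta=\tau_2\times\delta$, which is irreducible and generic, and $\pi_\gp=L(\tau_1;\pi_{00})$. By (L3), $\tau_2\rtimes\pi_0\cong\tau_2^\vee\rtimes\pi_0$. Therefore
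\[
I(\pi)\twoheadrightarrow\theta\rtimes\pi_\gp\hookrightarrow\tau_1^\vee\times\tau_2\rtimes\pi_0\cong\tau^\vee\rtimes\pi_0.
\]
Since $\pi$ occurs once in $I(\pi)$, we get $\pi\cong\theta\rtimes\pi_\gp$. As $\theta$ is free, $m(\pi,\sigma)=m(\pi_\gp,\sigma)$. With Lemma \ref{first} and Theorem \ref{core}, this proves:
\begin{itemize}
\item[$(*)$] if $\phi'$ is tempered of good parity, then $(\phi,\phi')$ is distinguished if and only if $\phi'$ covers $\phi$.
\end{itemize}

In general, write the tempered part of $\sigma$ as $\delta'\rtimes\sigma_{00}$ in the same manner. Whether $\phi'$ covers $\phi$ depends only on $\phi$ and the parameter of $\sigma_{00}$. If $\phi'$ is tempered and $\phi$ is of good parity, then $\delta'$ is free for $\pi$, so $m(\pi,\sigma)=m(\pi,\sigma_{00})$. Thus $(*)$ gives (2).

For (1), let $(\pi,\sigma)$ be the GGP pair. By $(*)$, $m(\pi,\sigma_{00})\ne0$. So $m(\pi,I(\sigma))\ne0$ by Proposition \ref{mackey} (3). Symmetrically, $m(I(\pi),\sigma)\ne0$. By \eqref{one}, these two functionals have proportional pullbacks to the standard modules. The pullback therefore factors through both Langlands quotients.
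\end{proof}

\section{Preparations for the proof of Theorem \ref{core}}

From now on, $\phi$ and $\phi'$ are as in Theorem \ref{core}. We fix $\rho$. All operations leave the letters belonging to other $\rho$ unchanged.

\subsection{Diagrams}
The \emph{diagram} of $\phi$ is the family of its letters $\lU,\lD,\lS,\ld$ with their positions. Let $u_x,c_x,s_x,m_x$ be the respective numbers of these letters at $x$, and put $t_x=u_x+c_x+m_x$. A diagram has three properties: $u_xs_x=0$; only $\lD$ can occur at $-1/2$; and the height is always $\ge0$ and ends at $0$.

Conversely, any family of letters at good positions $\ge-1/2$ with these properties gives segments as follows. A coupled $\lU$ at $b$ and $\lS$ at $x$ give $[x+1,b]$. Deleting innermost couples one by one keeps the height $\ge0$, since the height does not increase between the two letters. The $i$-th remaining $\lU$, at $b$, and the $i$-th $\lD$, at $x$, then give the positive segment $[-x,b]$. These segments are pairwise unlinked. Their product $\tau$ is the unique generic representation with
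\[
n_y(\tau)=\sum_{x\ge y}(u_x-s_x)\quad(y>0),\qquad n_{-y}(\tau)=\sum_{x\ge y}c_x\quad(y\ge0).
\]
Moving letters $\ld$ or $\lE$ by integers changes neither the determinant of a parameter nor the parity of its dimension. So all the diagrams used below come from $L$-parameters.

Let $\pi=L(\tau;\pi_0)\in\Pi_\phi$. By Lemma \ref{pos} (3), $h_y(\pi)$ is the height between the positions $y$ and $y-1$. If $\lambda_x$ is the multiplicity of $\rho\nu^x$ in $\lambda_\phi$, then
\begin{equation}\label{lam}
\lambda_x-\lambda_{x+1}=t_x-s_x\qquad(x\ge0).
\end{equation}
For $y>0$, we obtain from (J2), (L4) and the $\GL$-part $\tau^\vee$ of $\pi$ that
\begin{equation}\label{rr}
r_y(I(\pi))\le t_y,\qquad r_{-y}(\pi)=r_{-y}(I(\pi))=
\begin{cases}s_{y-1}&(y\ge1),\\ c_{-1/2}&(y=1/2).\end{cases}
\end{equation}
We shall use two elementary changes of $\tau$, with $\pi_0$ fixed.
\begin{itemize}
\item[(U)] Add $\rho\nu^y$, $y\ge1$, to the support. This raises $u_y-s_y$ and lowers $u_{y-1}-s_{y-1}$ by one. The new representation $\pi^+$ is a constituent of $\rho\nu^y\rtimes\pi$, by Lemma \ref{pos} (2).
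\item[(D)] Move a $\lD$ from $y$ to $y-1$, obtaining $\pi^-=L(\tau^-;\pi_0)$. By the dual of (J3), $\pi\hookrightarrow\rho\nu^y\times(\tau^-)^\vee\rtimes\pi_0$. Since $\pi^-$ is the socle of $(\tau^-)^\vee\rtimes\pi_0$, the Jacquet module of $\pi$ contains $\rho\nu^y\boxtimes\pi^-$.
\end{itemize}

\subsection{Two computations of derivatives}
For symplectic groups, the derivatives in the next two lemmas can also be read off from the formulas of Atobe--M\'inguez \cite{AM}.

Let $y>0$. We say that $\phi$ has a \emph{peak} at $y$ if $(u_y+m_y)c_{y-1}>0$ or $u_ym_{y-1}>0$. Let $\tau\dn$ be obtained by shortening every $[a,y]$ to $[a,y-1]$ and every $[-y,b]$ to $[1-y,b]$. The segments remain unlinked. They remain positive or become empty, except for $[1-y,y]$, which occurs only at a peak.

\begin{lem}\label{lower}
Suppose that there is no peak at $y$ and that $r_y(\pi_0)=m_y$. Put $\varrho=\rho\nu^{-y}$, $k=t_y$ and $\pi\dn=L(\tau\dn;D_y\pi_0)$. Then $I(\pi)$ is a quotient of $\varrho^k\rtimes I(\pi\dn)$. Moreover, $r_y(\pi)=k$ and $D_y\pi=\pi\dn$.
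\end{lem}
\begin{proof}
Let $\tau_1$ be obtained by shortening only the segments $[a,y]$. By (J3), $\tau$ is a quotient of $\tau_1\times(\varrho^\vee)^{u_y}$, and $\tau_1$ is a quotient of $\varrho^{c_y}\times\tau\dn$. If $u_y>0$, then $m_{y-1}=0$ and $y\ne1/2$. So (L3) gives $(\varrho^\vee)^{u_y}\rtimes\pi_0\cong\varrho^{u_y}\rtimes\pi_0$. This is a quotient of $\varrho^{u_y+m_y}\rtimes D_y\pi_0$. If $u_y+m_y>0$, then $c_{y-1}=0$, so $\varrho$ commutes with $\tau_1$. This proves the first assertion. Since $r_y(I(\pi\dn))=0$, we get $r_y(\pi)=k$, and $D_y\pi$ is an irreducible quotient of $I(\pi\dn)$.
\end{proof}

We write $\phi\dn$ for the parameter of $\pi\dn$.

\begin{lem}\label{peak}
Let $y\ge1$ and $s_y=s_{y-1}=0$. Suppose that the letters at $y$ are $\lD^cX$, and that the first letter at $y-1$ is $Y$. If $XY$ is $\lU\lD$, $\lU\ld$ or $\ld\lD$, or if $XY=\ld\ld$ and $\eta(y)\ne\eta(y-1)$, then $r_y(\pi)\le c$.
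\end{lem}
\begin{proof}
Otherwise $r_y(\pi)=c+1=t_y$. Then $r_y(\pi_0)=m_y$ by (J2), which excludes the case $\ld\ld$ by (L4). Only one term of the geometric lemma for $I(\pi)$ has the support $(\rho\nu^y)^{c+1}$. It shows that $D_y\pi$ is a quotient of $\tau\dn\rtimes D_y\pi_0$.

If $[1-y,y]$ is not a segment of $\tau$, this is a standard module. In this case, let $\pi_1$ be obtained from $\pi$ by interchanging the positions of $X$ and $Y$, keeping all signs. If $[1-y,y]$ is a segment, then $XY=\lU\lD$ has level one, and the tempered part of $D_y\pi$ is a summand of $[1-y,y-1]\rtimes\pi_0$. In this case, let $\pi_1$ be obtained by replacing $X$ and $Y$ with two letters $\ld$, both carrying the sign of that summand at $y-1$.

In both cases, Lemma \ref{lower} applies to $\pi_1$ and gives $r_y(\pi_1)=c+1$ and $D_y\pi_1=D_y\pi$. So $\pi_1\cong\pi$ by (J4). But their parameters differ.
\end{proof}

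\subsection{Moving the letters}
Let $(\pi,\sigma)$ be the GGP pair of $(\phi,\phi')$.

\begin{lem}\label{moveM}
Suppose that there is no $\lE$ at $y-\frac12$, no $\lS$ at $y$, and no peak at $y$. If $(\phi,\phi')$ is distinguished, then so is $(\phi\dn,\phi')$. The converse holds under the following condition:
\begin{itemize}
\item[$(\dagger)$] no constituent $\pi''$ of $I(\pi)$ with $m(\pi'',\sigma)\ne0$ has a peak at $y$.
\end{itemize}
This condition holds if $t_{y-1}=0$.
\end{lem}
\begin{proof}
By Lemma \ref{sign} (1), Lemma \ref{lower} applies to $\pi$. By (L4), the powers of $\varrho=\rho\nu^{-y}$ are free for $\sigma$. Hence $m(D_y\pi_0,\sigma)\ne0$, so that $(\pi\dn,\sigma)$ is a GGP pair. Similarly $m(\pi,\sigma)\le m(\pi\dn,\sigma)$.

Conversely, suppose that $m(\pi\dn,\sigma)\ne0$. Take $0\ne\ell\in\FF(I(\pi),\sigma)$. Let $Q$ be the quotient of $I(\pi)$ by the largest submodule on which $\ell$ vanishes. Both $\varrho^k\rtimes I(\pi\dn)$ and its quotient $\varrho^k\rtimes\pi\dn$ have multiplicity one against $\sigma$. So the pullback of $\ell$ to the former factors through the latter, and $Q$ is a quotient of $\varrho^k\rtimes\pi\dn$.

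Let $\pi''$ be an irreducible submodule of $Q$. Then $m(\pi'',\sigma)\ne0$, so $\pi''$ has a diagram by Lemma \ref{first}. By \eqref{rr} and \eqref{lam}, its numbers satisfy $s''_x\le s_x$ and $t''_x\le t_x$ for all $x$, and $t''_y=t_y=k$. The same holds for any $\pi''$ as in $(\dagger)$, which proves the last assertion. Under $(\dagger)$, Lemmas \ref{sign} (1) and \ref{lower} give $r_y(\pi'')=k$. Hence $\pi''\cong\pi$ by (J4).
\end{proof}

\begin{lem}\label{moveN}
Let $y\ge1$ and $t_{y-1/2}=0$. Moving all letters $\lE$ at $y$ to $y-1$ does not affect whether $(\phi,\phi')$ is distinguished.
\end{lem}
\begin{proof}
Apply Lemma \ref{sign} (1) to $(\phi',\phi_0)$. It shows that $\sigma$ is a quotient of $\Sigma=(\rho\nu^{-y})^l\rtimes\sigma'$, where $l$ is the number of letters moved and $\sigma'$ has the new parameter. By \eqref{rr} and (L4), $(\rho\nu^{-y})^l$ is free for $I(\pi)$, $\pi$ and $\pi_0$. So $(\pi,\sigma')$ is a GGP pair, $m(I(\pi),\Sigma)=1$, and $m(\pi,\sigma)\le m(\pi,\Sigma)=m(\pi,\sigma')$. If the last number is nonzero, the unique functional for $(I(\pi),\Sigma)$ factors through $\pi$. It also factors through $\sigma$, by \eqref{one}.
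\end{proof}

\begin{lem}\label{moveS}
Let $y\ge1$ and $t_{y-1}=0$. The change $(U)$ at $y$ does not affect whether $(\phi,\phi')$ is distinguished.
\end{lem}
Here (U) moves an $\lS$ from $y$ to $y-1$ if $s_y>0$. Otherwise it creates a $\lU$ at $y$ and an $\lS$ at $y-1$.
\begin{proof}
The new generic representation is a quotient of $\rho\nu^y\times\tau$ by (J3). So $m(\pi^+,\sigma)\ne0$ implies $m(\pi,\sigma)\ne0$, by Lemma \ref{first} (2). Conversely, if $m(\pi,\sigma)\ne0$, some constituent $\pi''$ of $\rho\nu^y\rtimes\pi$ has $m(\pi'',\sigma)\ne0$. By \eqref{lam}, $s''_{y-1}\ge s_{y-1}+1$. So $r_{-y}(\pi'')>r_{-y}(\pi)$. The same holds for $\pi^+$, and (J4) gives $\pi''\cong\pi^+$.
\end{proof}

\section{Proof of Theorem \ref{core}}

\subsection{Necessity}\label{nec}
Suppose that $(\phi,\phi')$ is distinguished, but the span of some closing letter $Y$ violates admissibility. By Lemma \ref{first} (2), we may delete every $\lS$ before $Y$ together with its $\lU$. The violation persists. We then replace $Y$ by the first closing letter with a violation.

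Let $X$ be the partner of $Y$, and let $u$ and $v$ be the positions of $X$ and $Y$. By Lemma \ref{first} (3), $u>v$. Let $n$ be the number of letters $\lE$ in the span. The closing letters inside the span can be given distinct letters $\lE$ from their own spans (see \S\ref{stack}). So there are exactly $n$ of them.

By Lemmas \ref{moveM} and \ref{moveN}, we can move all letters at positions $\ge v$, other than $\lS$, as far to the left as we like. We begin with the largest position, and keep together the letters which share a position. So we may assume that the occupied positions in $[v,u]$ are far apart and carry no $\lS$, that $2v-u>1$, and that $[2v-u-1,v)$ contains no letter.

Suppose first that $X=Y=\ld$ and the span is empty. The letters at $u$ are $\lD^c\ld$, and there is no $\lD$ at $v$. By Lemma \ref{moveM}, we can move the letters at $u$ step by step to $v$. This contradicts Lemma \ref{first} (3). We exclude this case from now on.

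Put $T(\pi)=\sum_{v<x\le u}t_x$. Let $\mu(\pi)$ be the maximum of $n_{v+1}(\theta)$ over the $\GL$-parts $\theta$ of $\pi$ supported on $\{\rho\nu^x: v<x\le u\}$. For the GGP pair $(\pi,\sigma)$, we prove two contradictory inequalities.

\medskip\noindent
\emph{Step 1: $\mu(\pi)\ge T(\pi)-n$.}
Using Lemma \ref{lower}, move every letter of the diagram in $[v,u]$ to the right by $u-v$, beginning with the smallest position. By (J1), $\pi$ is then a quotient of some $\theta^\vee\rtimes\pi_1$, where $\theta$ is a $\GL$-part of $\pi$ with exponents in $(1,u]$ and $n_{v+1}(\theta)=T(\pi)$. By Proposition \ref{mackey} (1), $\theta^\vee$ is generic or is not free for $\sigma$. In either case, a Jacquet module of $\theta$ contains some $\gamma\boxtimes\alpha$, where $\gamma$ is generic and $\nu^{-1/2}\alpha$ has the support of a $\GL$-part $\alpha'$ of $\sigma$. Here $\gamma$ or $\alpha$ may have degree $0$.

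We claim that $n_{v+1}(\alpha)\le n$. Let $\alpha'\boxtimes\sigma_1$ be an irreducible term of the Jacquet module of $\sigma$. In $\lambda_{\phi'}$, the multiplicity of $\rho\nu^{v+1/2}$ exceeds that of $\rho\nu^{u+1/2}$ by $n$. If the claim failed, (L2) would show that the parameter of $\sigma_1$ has a segment containing $u+\frac12$ but not $v+\frac12$. Then $h_{u+1/2}(\sigma)\ge h_{u+1/2}(\sigma_1)>0$. This is impossible for tempered $\sigma$.

Thus at least $T(\pi)-n$ segments of $\gamma$ contain $v+1$. Since $\gamma$ is the product of its segments, their parts $[v+1,b]$ form a $\GL$-part of $\pi$. This proves Step 1.

\medskip\noindent
\emph{Step 2: a smaller diagram.}
Take the $n$ letters $\lE$ of the span as \emph{marks}. Add one more mark for $Y$, next to one of them, or anywhere in the span if $n=0$. Separate the marks widely, without letting them cross a letter of the diagram. The $n+1$ closing letters after $X$ in the factor $X\cdots Y$ now have distinct marks in their spans. In particular, there is a mark between any two letters $\ld$ of this factor.

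Erase all letters $\lU$ and $\lD$ of the factor, so that only marks and letters $\ld$ remain. Then treat each mark according to its neighbors in the factor.
\begin{itemize}
\item If neither neighbor is a $\ld$, put $\lU$ and $\lD$ at the two positions adjacent to the mark.
\item If only the left neighbor is a $\ld$, at $x$, put a $\lD$ at $x-1$.
\item If only the right neighbor is a $\ld$, at $x$, put a $\lU$ at $x+1$.
\item If both neighbors are $\ld$, do nothing. There is then exactly one $\lE$ between them, so their signs are opposite by Lemma \ref{sign} (1).
\end{itemize}
Inside the factor, the new height is always the level of $Y$ or one less. So we get a diagram. Let $\pi_*$ be the representation with this diagram and with tempered part $\pi_0$.

Both diagrams have the same numbers of letters $\lU$ and $\lD$. In the original factor, at least $i$ opening letters lie to the left of the $i$-th mark from the left. Likewise, at least $i$ closing letters lie to the right of the $i$-th mark from the right. Hence the original diagram is recovered from the new one by moving letters $\lU$ to the left inside $(v,u]$, and letters $\lD$ to the right inside $[v,u]$.

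By (U) and (J2), a move of the first kind does not increase $\mu$, and it keeps $T$. By (D), the same is true of the second kind, except that a move from $v+1$ to $v$ lowers $T$ by one and $\mu$ by at least one. Therefore
\[
T(\pi)-\mu(\pi)\ge T(\pi_*)-\mu(\pi_*).
\]

\medskip\noindent
\emph{Step 3: $\mu(\pi_*)\le T(\pi_*)-n-1$.}
Let $\theta$ be a $\GL$-part of $\pi_*$ with exponents in $(v,u]$. Let $k_b$ be the number of its segments equal to $[v+1,b]$, so that $n_{v+1}(\theta)=\sum_bk_b$. No segment of $\theta$ precedes $[v+1,b]$. So $[v+1,b]^{k_b}$ is a $\GL$-part of $\pi_*$ by (J3), and $k_b\le r_b(\pi_*)\le t_b$, where $t_b$ now refers to $\pi_*$.

Each mark has produced an opening letter, at a position $b$, followed by a closing letter, at a position $b'$. These $n+1$ positions $b$ are distinct, so it is enough to show $k_b<t_b$ for each of them. If one of the two letters is not $\ld$, then $b'=b-1$ and Lemma \ref{peak} applies. Otherwise, the letters at $b$ are $\lD^c\ld$, and the diagram has no letter in $(b',b)$. If $k_b=c+1$, then $[b'+1,b]^{c+1}$ is a $\GL$-part of $\pi_*$. By (J2), the positive segments supply at most $c$ copies of $\rho\nu^{b'+1}$ to it. So $\pi_0$ has a $\GL$-part with exponents in $(b',b]$ which involves $b'+1$. By (L4), the only way to produce such a $\GL$-part is to move the $\ld$ from $b$ step by step to $b'$. The last step is forbidden by the opposite signs.

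Steps 2 and 3 contradict Step 1. Hence (C3) is necessary.

\subsection{Sufficiency}

\begin{lem}\label{word}
Whether $(\phi,\phi')$ is distinguished depends only on the family of words $w_\rho(\phi,\phi')$, and not on the positions of the letters.
\end{lem}
\begin{proof}
Suppose that there is no $\lE$ at $y-\frac12$ and no $\lS$ at $y$. Then a peak at $y$ gives an empty span. So by \S\ref{nec} and \eqref{rr}, the condition $(\dagger)$ always holds in the setting of Lemma \ref{moveM}.

Consequently, if the positions $y-\frac12$ and $y$ are empty, we may move the first letter at $y-1$ to $y$ without affecting distinction. We use Lemma \ref{moveM} for $\lU,\lD,\ld$, Lemma \ref{moveN} for $\lE$, and Lemma \ref{moveS} for $\lS$. Such moves take any two realizations of a word to a common one.
\end{proof}

\begin{lem}\label{base}
If all the words are admissible and have height at most one, then $(\phi,\phi')$ is distinguished.
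\end{lem}
\begin{proof}
We may assume that the letters have distinct positive positions. Let $(\pi,\sigma)$ be the GGP pair. By \eqref{one}, some constituent $\pi''$ of $I(\pi)$ has $m(\pi'',\sigma)\ne0$. By \eqref{lam} and \eqref{rr}, its diagram has exactly one letter at each position occupied in the diagram of $\pi$, and no other letter. The letters $\lS$ are at the same positions in both.

By Lemma \ref{pos} (3), $0\le h_y(\pi'')\le h_y(\pi)\le1$. Consider two consecutive letters of the diagram of $\pi$ with height one between them. If the second is an $\lS$, the height for $\pi''$ is also positive there. Otherwise the second is closing, and the first is its partner. So there is an $\lE$ between them, and Lemma \ref{sign} (2) shows that the height for $\pi''$ is one there. Thus all heights agree, and $\pi''\in\Pi_\phi$.
\end{proof}

Consider the following replacements of factors, where $X$ is an opening letter and $Y$ is a closing letter:
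\begin{gather*}
\text{(R1) }\lU\lS\to\emptyset,\qquad
\text{(R2) }\lU\lE\to\lE\lU,\qquad
\text{(R3) }X\lU\lE Y\to X\lE Y\lU,\\
\text{(R4) }X\lE\lD Y\to\lD X\lE Y,\qquad
\text{(R5) }\lE\to\lU\lE\lD.
\end{gather*}

\begin{lem}\label{rules}
Let $w\to w'$ be one of these replacements, with the words for the other $\rho$ fixed. If $w'$ is distinguished, then so is $w$.
\end{lem}
\begin{proof}
By Lemma \ref{word}, we may choose the positions. Let $(\pi,\sigma)$ be the GGP pair for $w'$. We place the displayed letters near a large $y$, with $\lE$ at $y-\frac12$, and all other letters far from $y$.

(R1) This is Lemma \ref{moveS}.

(R5) Put $\lU$ at $y$ and $\lD$ at $y-1$. Let $\tau'$ be obtained by erasing them. By (J3), $\tau$ is a quotient of $[1-y,y]\times\tau'$. Apply Lemma \ref{first} (2).

(R2), (R3) Put $\lU$ at $y-1$. In (R3), also put $X$ at $y$ and $Y$ at $y-1$. Then $\pi^+$ from (U) realizes $w$. We have $r_{-y}(\pi)=0$ by \eqref{rr}. We also have $r_y(\pi)=0$, by \eqref{rr} for (R2), and by Lemmas \ref{sign} (1) and \ref{peak} for (R3).

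Choose a constituent $\pi''$ of $\rho\nu^y\rtimes\pi$ with $m(\pi'',\sigma)\ne0$. The Langlands quotient $\tau^\flat$ of $\rho\nu^y\times\tau$ is non-generic, because a segment of $\tau$ ends at $y-1$. By Lemma \ref{pos} (2), $L(\tau^\flat;\pi_0)$ is a quotient of $\rho\nu^y\rtimes\pi$. By (J4), it is the only constituent with $r_{-y}>0$. It differs from $\pi''$ by Lemma \ref{first} (1). So by \eqref{rr}, the diagram of $\pi''$ has no $\lS$ near $y$. By \eqref{lam}, it has the same numbers $t_x$ as $\pi^+$ near $y$. Thus $(t_y,t_{y-1},t_{y-2})$ is $(1,0,0)$ for (R2), and $(2,1,0)$ for (R3).

We claim that these numbers force $r_y>0$. In the first case, this is Lemma \ref{lower}. In the second, apply Lemma \ref{lower} at $y-1$ and then at $y$. We get a $\GL$-part with support $\{\rho\nu^{y-1},\rho\nu^y,\rho\nu^y\}$. Both irreducible representations with this support have the form $\rho\nu^y\times\theta$ by \cite{Z}, which proves the claim. So $r_y>0$ for both $\pi''$ and $\pi^+$, and (J4) gives $\pi''\cong\pi^+$.

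(R4) Put $\lD X$ at $y$ and $Y$ at $y-1$. Then $\pi^-$ from (D) realizes $w$. By Lemmas \ref{sign} (1) and \ref{peak}, $r_y(\pi)\le1$. So $D_y\pi=\pi^-$, and $\pi$ is a quotient of $\rho\nu^{-y}\rtimes\pi^-$. By Proposition \ref{mackey} (2),
\[
1\le m(\pi^-,\sigma)+m(\pi^-,D_{y-1/2}\sigma).
\]
By (L4), $D_{y-1/2}\sigma$ is tempered, with the $\lE$ moved to $y-\frac32$. The word of the second pair contains $X\lD Y\lE$, where $\lD$ has an empty span. So the second term vanishes by \S\ref{nec}.
\end{proof}

\subsection{Completion of the proof}
Suppose that (C3) holds. By Proposition \ref{comb} below, finitely many replacements turn every $w_\rho(\phi,\phi')$ into an admissible word of height at most one. The resulting family is distinguished by Lemma \ref{base}. Hence so is $(\phi,\phi')$, by Lemma \ref{rules}. This proves Theorem \ref{core}, and with it Theorem \ref{main}. \qed

\appendix
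\section{Admissible words}

In this appendix, a word has height $\ge0$ throughout and height $0$ at the end.

\subsection{Stacks}\label{stack}
Let $p$ be an initial factor of height $k$. Its \emph{stack} is $(A_1,\dots,A_k)$, where $A_j$ is the last $\lU$ or $\ld$ of level $j$ in $\bar p$. The top entry $A_k$ is the partner of a closing letter following $p$. Reading a $\lU$ pushes it on the stack, reading a $\lD$ pops the top, and a closing $\ld$ replaces the top.

To read an $\lS$, write $\bar p=p'\lU p''$ with no $\lU$ in $p''$, and compare with $p'p''$. If $p''$ has no $\ld$ to the right of all its letters $\lD$, the top is removed. Otherwise the top is such a $\ld$. Then the entry below the top is removed if $k\ge2$, and the stack is emptied if $k=1$.

So an $\lS$ simply removes one entry. It follows that a letter is the partner of at most one closing letter, and that two spans are nested or disjoint. By Hall's theorem, a word is admissible if and only if it has a \emph{matching}, that is, a choice of distinct letters $\lE$, one from each span. We call a span \emph{tight} if $\#\lE=\#\lD+\#\ld+1$ in it.

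\subsection{Reduction to height one}

\begin{prop}\label{comb}
Finitely many replacements $(R1)$--$(R5)$ turn any admissible word into an admissible word of height at most one.
\end{prop}
\begin{proof}
We allow (R2) only if the $\lU$ is not the partner of a letter with tight span. We allow (R5) only if the $\lE$ lies in no tight span.

\medskip\noindent
\emph{Allowed replacements preserve admissibility.} This is clear for (R1). In (R2), only the span beginning at the $\lU$ changes its counts, and it loses one $\lE$.

For (R3) and (R4), fix a matching. The couplings do not change. In (R3), $Y$ keeps the displayed $\lE$. Let $p$ be the initial factor before a later closing letter. If the displayed $\lU$ is deleted in $\bar p$, then $\bar p$ is unchanged. If not, then $X$ is not deleted either. The stacks after the factor are then $(\dots,X)$ and $(\dots,\lU)$ for $Y=\lD$, and $(\dots,X,Y)$ and $(\dots,Y,\lU)$ for $Y=\ld$. So later spans keep all their letters $\lE$, apart from the displayed one.

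In (R4), the displayed $\lE$ passes from $\lD$ to $Y$. The other closing letters of the factor have the same set of partners before and after, and inherit the letters $\lE$ matched to those partners. The stack after the factor is unchanged, whether or not $X$ is deleted later.

For (R5), choose a matching which avoids the displayed $\lE$, and give this $\lE$ to the new $\lD$. For a longer initial factor $p$, the word $\bar p$ changes from $p_1p_2p_3$ to $p_1\lU p_2\lD p_3$, where $p_2$ contains no $\lU$ and ends with the displayed $\lE$. The inserted $\lU$ is the new one, or an older one which is no longer deleted. Each entry of the stack of $p_1\lU p_2\lD$ equals, or lies to the left of, the corresponding entry for $p_1p_2$. So the old spans only grow.

Each replacement lowers the triple of non-negative integers
\[
\bigl(\#\lE-\#\{\text{closing letters}\},\ \text{sum of the levels of the letters }\lE,\ \text{length}\bigr)
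\]
in the lexicographic order. So we reach an admissible word with no allowed replacement. In it, every $\lE$ lies in a tight span, and every maximal run of letters $\lU$ is followed by an $\lE$. We use two observations.
\begin{itemize}
\item[(a)] If an opening letter is immediately followed by a $\lU$, then the last $\lU$ of that run is the partner of a letter whose span is tight and is not a single $\lE$. Otherwise (R2) or (R3) would be allowed.
\item[(b)] If a tight span begins with an $\lE$, then all its other letters $\lE$ lie in smaller spans, and the maximal smaller spans are tight. Indeed, the first $\lE$ lies in no smaller span, and the other letters $\lE$ are exactly as many as the closing letters inside.
\end{itemize}

\medskip\noindent
\emph{A tight span without $\lS$ is a single $\lE$.} Take a minimal counterexample, with closing letter $Y$. By (a) and minimality, it begins with an $\lE$. By (b), its last letter is not an $\lE$. It is not a $\lU$ or a $\ld$ either, since that letter would be the partner of $Y$. So it is a $\lD$. By (b) and minimality, the span of this $\lD$ is a single $\lE$. Then (R4) is allowed, a contradiction.

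\medskip\noindent
\emph{Every $\lS$ has level one.} Otherwise, let $\lS_0$ be the first $\lS$ of level $\ge2$, and let $A$ be the entry which it removes. Then $A$ is not a partner. An $\lS$ of level one empties the stack, so it lies in no span. Hence, when (a) is applied to the left of $\lS_0$, the tight span it provides must extend beyond $\lS_0$.

When $\lS_0$ is read, no $\lU$ lies above $A$ in the stack. So by (a), $A$ is not followed by a $\lU$. It is not followed by a closing letter, as it is not a partner. Nor is it followed by an $\lS$. That $\lS$ would be $\lS_0$; for $A=\lU$, (R1) would be allowed, and for $A=\ld$, a different entry would be removed. So $A$ is followed by a letter $\lE_0$.

Take the smallest tight span containing $\lE_0$. Its partner $X$ lies strictly to the left of $A$, and $X$ is followed by a $\lU$ or an $\lE$. In the first case (a), and in the second case (b), gives a smaller tight span containing $\lE_0$. This is a contradiction.

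\medskip\noindent
\emph{Conclusion.} Now no span contains an $\lS$. So every tight span is a single $\lE$, and every $\lE$ is followed by a closing letter. By (a), no opening letter is followed by a $\lU$. But the first $\lU$ of level two would follow an opening letter or an $\lE$. Hence the height is at most one.
\end{proof}

\end{document}
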